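# Poisson bounds, permanence and return times for weakly reversible stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly reversible stochastic mass-action networks were recently proved to be positive recurrent. We prove that their stationary laws satisfy $\pi(x)\le C^{|x-z|}\mu(x)/\mu(z)$ for all states $x,z$ of a class, where $\mu$ is the product Poisson weight. The constant is independent of the class and of the volume, and the bound also holds for time averages over every horizon. This gives Poisson tails and, at large volume, exponential concentration away from the boundary. We also determine the logarithmic tail of the return time up to constant factors. In particular, exponential ergodicity does not depend on the rate constants.

## 1. Results

A *reaction network* on species $S_1,\dots,S_d$ is a finite nonempty set $\mathcal R$ of reactions $y\to y'$ between distinct complexes $y,y'\in\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$. The connected components of this directed graph are the *linkage classes*. All networks below are *weakly reversible*: every linkage class is strongly connected. Write $|v|=\sum_j|v_j|$, $x!=\prod_jx_j!$ and $M=\max|y|$.

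At volume $V>0$, the chain $X$ jumps from $x\ge y$ to $x-y+y'$ at rate
$$\kappa_{y\to y'}(x)\,V^{1-|y|}\frac{x!}{(x-y)!},\qquad 0<\kappa_{\min}\le\kappa_{y\to y'}(x)\le\kappa_{\max}.\tag{1}$$
Constant coefficients give mass-action kinetics. By weak reversibility, every communicating class is closed. Put
$$\rho=\kappa_{\max}/\kappa_{\min},\qquad \mu(x)=V^{|x|}/x!,\qquad \nu(x)=(|x|+2)\log(|x|+2).$$

### Previous results

Complex-balanced systems have product Poisson stationary laws [3]. Anderson and Kim [4] conjectured that weak reversibility alone implies positive recurrence. This was proved for one-dimensional networks by Wiuf and Xu [12], and for two species in [1].

Cappelletti and Cuniberti [5] proved the conjecture in general, for the kinetics (1). Peng, Deng, Zou and Li [9] also proved it, for constant coefficients, and obtained the best general tail bound known to us: for every $\delta>0$,
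$$x!\,\pi(x)\le C_\delta\exp\big(\delta\|x\|_\infty\log(2+\|x\|_\infty)\big).\tag{2}$$
The constants in [5, 9] depend on the class and on the rates, and hence on $V$. Persistence and permanence of the deterministic model are the subject of [7, 8].

Exponential ergodicity is known for special families. These include complex-balanced systems with inflow and outflow of every species [2], and first-order endotactic systems [13]. It can fail even under detailed balance [2, 6].

### New results

**Theorem 1.** There is a constant $C$, depending only on the network and $\rho$, with the following property. For every $V>0$ there is a convex function $\Phi$ on $[0,\infty)^d$ such that
$$\Big|\Phi(x)-\Phi(z)-\log\frac{\mu(z)}{\mu(x)}\Big|\le C|x-z|\qquad(x,z\in\mathbb N^d),\tag{3}$$
the chain is non-explosive, and
$$\frac1T\int_0^T\mathbb E_z\,e^{\Phi(X_t)}\,dt\le Ce^{\Phi(z)}\qquad(z\in\mathbb N^d,\ T>0).\tag{4}$$
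Every class $\Gamma$ is positive recurrent, and its stationary law satisfies
$$\pi_\Gamma(x)\le C^{|x-z|}\,\frac{\mu(x)}{\mu(z)}\qquad(x,z\in\Gamma).\tag{5}$$

**Corollary 2.**

(a) *Poisson tails.* For $V=1$ and $x\in\Gamma$,
$$e^{-C_\Gamma\nu(x)}\le\pi_\Gamma(x)\le C_\Gamma\,C^{|x|}/x!.$$

(b) *Stochastic permanence.* For every $\eta\in(0,1)$ there are $\varepsilon,c,V_0>0$, depending only on the network, $\rho$ and $\eta$, with the following property. If $V\ge V_0$ and $\Gamma$ contains a state $z$ with $z/V\in[\eta,1/\eta]^d$, then
$$\pi_\Gamma\{x:\ x/V\notin[\varepsilon,1/\varepsilon]^d\}\le e^{-cV}.$$

Part (a) replaces the factor $e^{o(|x|\log|x|)}$ in (2) by $e^{O(|x|)}$. This is optimal, since $0\rightleftharpoons S_1$ can have $\pi(x)=e^{-\rho}\rho^x/x!$. We do not prove a general lower bound of the form $c^{|x|}/x!$.

Now let $V=1$, let $\Gamma$ be infinite, fix $o\in\Gamma$, and put
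$$\tau=\inf\{t\ge0:X_t=o\},\qquad\Lambda(t)=-\log\mathbb P_{\pi_\Gamma}(\tau>t).$$
We write $\asymp$ for equality up to constant factors as $t\to\infty$. Exponential ergodicity refers to total variation.

**Theorem 3.** Consider two weakly reversible networks whose linkage classes are the same sets of complexes, each with arbitrary kinetics (1). They have the same classes, and their functions $\Lambda,\Lambda'$ on $\Gamma$ satisfy $\Lambda\asymp\Lambda'$. The common order is given by formula (16) and is at least a positive power of $t$. In particular, one chain is exponentially ergodic on $\Gamma$ if and only if the other is.

**Corollary 4.** For all kinetics (1):

(a) If each species has two distinct multiples ($0$ allowed) in a common linkage class, then every class is exponentially ergodic. This covers all weakly reversible networks with inflow and outflow of every species.

(b) For the network $0\rightleftharpoons S_1+S_2$, $S_2\rightleftharpoons2S_2$, which is not exponentially ergodic [6], we have $\Lambda(t)\asymp\sqrt{t\log t}$.

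### Method

From [5] we take unused stocks, minimax heights with a terminal charge, discounted path costs, and the summation of local potentials. A related construction appears in [9]. Choosing slopes one coordinate at a time originates in [7].

There are two new ingredients. The first is a local potential whose error is uniform in its slope (Section 2). The second is a single polyhedral approximation of $-\log\mu$ whose gradient error is bounded on the whole orthant (Section 3). No theorem of [5, 7, 9] is used.

## 2. A local potential

### 2.1 Statement

Embed $\mathbb Z^d$ in $\mathbb Z^{1+d}$, the extra coordinate having index $0$ and unit vector $\mathbf e_0$. Let $\mathcal G$ be the directed multigraph on $\mathbb N^d\cup\{*\}$ with the following edges $f$, each having a *stock* $u_f$.

- For each $u\in\mathbb N^d$ and each reaction $y\to y'$, there is a *reaction edge* from $u+y$ to $u+y'$, with stock $u$.
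- For each $x\in\mathbb N^d$, there is a *killing edge* from $x$ to $*$, with stock $x+\mathbf e_0$.

The *type* of an edge is its reaction, or "killing". By weak reversibility, every reaction edge has a *return path* of at most $|\mathcal R|$ edges with the same stock.

For a vector $w$ define the *barrier*
$$b_w(x)=\inf_\gamma\max_{f\in\gamma}w\cdot(u_f-x).$$
Here $\gamma$ ranges over the paths of reaction edges from $x$ to states $x'$ with $w\cdot x'<w\cdot x$, and $\inf\emptyset=\infty$.

A pair of vectors $(w,\theta)$ is *$(N,R)$-separated* if every integer vector $v$ with $|v|\le N$ satisfies one of
$$w\cdot v=\theta\cdot v=0,\qquad w\cdot v\ge\theta\cdot v\ge NR,\qquad w\cdot v\le\theta\cdot v\le-NR.$$

**Proposition 5.** There are $N\ge2$ and $C$, depending only on the network, with the following property. Let $R\ge1$ and let $(w,\theta)$ be $(N,R)$-separated in $\mathbb R^{1+d}$. Then there are functions $W\ge0$ and $g>0$ on $\mathbb N^d$ such that, with $W(*)=0$ and
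$$I_f=e^{(w+\theta)\cdot(x-u_f)}\big(W(x')-W(x)\big)\quad\text{for an edge $f$ from $x$ to $x'$},$$
the following hold at every $x$.

1. $|\log g(x)-w\cdot x|\le C(R+|\theta|)$.
2. Every edge $f$ from $x$ has $-e^{CR}g(x)\le I_f\le e^{-3MR}g(x)$.
3. Some edge $f_x$ from $x$ has $I_{f_x}\le-g(x)$. If $b_w(x)<w_0$, then $f_x$ is a reaction edge.

Later, $e^{(w+\theta)\cdot(x-u_f)}$ will approximate the rate of $f$. The essential point is that the errors do not grow with $w$.

### 2.2 Spanning trees

Let $\mathcal G_n$ consist of $*$, the states with $|x|\le n$, their killing edges, and the reaction edges with $|u_f|\le n-M$. It is finite and connected, and it contains the return paths of its reaction edges. Cycles, trees and components ignore directions, and two parallel edges form a cycle.

Give a state $x$ of $\mathcal G_n$ the *code* $(x,n-|x|)\in\mathbb N^{d+1}$. If this code is coordinatewise at most that of $x'$ in $\mathcal G_{n'}$, then translation by $x'-x$, fixing $*$, embeds $\mathcal G_n$ in $\mathcal G_{n'}$. We use Dickson's lemma: every infinite sequence in $\mathbb N^{d+1}$ has terms $c_i\le c_j$ with $i<j$. Consequently every subset has finitely many minimal points.

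An *edge order* is a total order on $\mathbb Z^{1+d}\times\{\text{types}\}$ that is invariant under translations. It orders edges through their stocks and types. The edges of $\mathcal G_n$ that are not the largest on any cycle form its minimum spanning tree.

**Lemma 6.** There is $n_0$ such that, for every edge order and every $n$, each edge of $\mathcal G_n$ outside the minimum spanning tree is the largest on a cycle whose stocks are within distance $n_0$ of each other.

*Proof.* We adapt the compactness proof of the existence of universal Gröbner bases; see [10].

Fix an order. For each type, apply Dickson's lemma to the codes of the initial states of the non-tree edges in all the $\mathcal G_n$. This gives a finite list of cycles such that every non-tree edge is the largest on a translate of a listed cycle.

Suppose a second order selects the same largest edge on each listed cycle. Its trees are then contained in those of the first order. Both are spanning trees, so they are equal, and the same list works for the second order.

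Each list therefore works on an open set of orders in the product topology. The space of edge orders is compact, so finitely many lists suffice. ∎

A *cone* will mean a nonempty set $\mathcal C\subset\mathbb R^{1+d}$ defined by prescribing the signs ($+$, $0$ or $-$) of $w\cdot v$ for finitely many integer vectors $v$. It is convex and open in its linear span, and its integer points generate that span. In particular:

$(\dagger)$ A linear function that is nonnegative on $\mathcal C$ and vanishes at one point of $\mathcal C$ vanishes on $\mathcal C$.

For integer vectors, write $u\preceq u'$ if $w\cdot u\le w\cdot u'$ for all $w\in\mathcal C$. Write $u\approx u'$ if also $u'\preceq u$, and $u\prec u'$ if $u\preceq u'$ but $u\not\approx u'$.

**Lemma 7.** There is a finite partition of $\mathbb R^{1+d}$ into cones, and for each cone there are spanning trees $\mathcal T_n$ of the $\mathcal G_n$, with these properties.

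- **(T1)** If $f'$ lies on the tree path joining the ends of an edge $f$, then $u_{f'}\preceq u_f$.
- **(T2)** If $f_1,f,f_2$ occur in this order on a tree path to $*$ and $u_{f_1}\approx u_{f_2}$, then $u_f\preceq u_{f_1}$ or $u_{f_1}\preceq u_f$.

*Proof.* Start with the partition given by the signs of $w\cdot v$ for all $|v|\le n_0$. For $w$ in one of its cones, order edges by $w\cdot u_f$, then lexicographically by stock, then by type. By Lemma 6, the minimum spanning trees are the same for all $w$ in the cone. This gives (T1), which persists under subdivision.

Take $f_1,f,f_2$ as in (T2), and let $x$ be the end of $f_1$ farther from $*$. By (T1) for the killing edge of $x$, we have $u_f\preceq x+\mathbf e_0$. Hence $w\cdot(u_f-u_{f_1})\le(M+1)|w|$ on the cone. The same argument for $f$ and $f_2$ bounds the opposite difference, so
$$|w\cdot(u_f-u_{f_1})|\le(M+1)|w|.$$
Evaluating at finitely many integer points of the cone that span it shows that the differences $u_f-u_{f_1}$ lie in finitely many $\approx$-classes, independently of $n$.

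Subdivide the cone by the signs of representatives of these classes. Pieces of unchanged dimension have the same relation $\approx$, so they satisfy (T2). Repeat the procedure on the pieces of lower dimension. It terminates because the dimension drops. ∎

### 2.3 Proof of Proposition 5

Fix an integer point $a$ in each cone of Lemma 7, and let $\mathcal C$ be the cone containing $w$. There are finitely many cones, so constants depending on $\mathcal C$ and $a$ depend only on the network. Put $\sigma=5MR$ and $\delta=e^{-\sigma}$.

Steps 1 and 3 produce constants $m$ and $m'$ that do not depend on $N$. Take $N$ larger than $|v|$ and $5M\max(m,m')|a\cdot v|$ for every cone and every vector $v$ defining it. Separation then gives
$$\theta\in\mathcal C,\qquad\theta':=\theta-m\sigma a\in\mathcal C,\qquad w-m'\sigma a\in\mathcal C.\tag{6}$$
We work in $\mathcal G_n$, with constants independent of $n$.

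**Step 1: cuts for the integer slope $a$.** Call $k(f)=a\cdot u_f$ the *level* of $f$. Order Laurent polynomials in $\zeta$ by their behaviour as $\zeta\to\infty$. Let $D(x)$ be the minimum of $\sum_{f\in\gamma}\zeta^{k(f)}$ over directed paths $\gamma$ from $x$ to $*$, with $D(*)=0$. Choose a minimizing path $\gamma_x$, with first edge $f_x$. Let $P_x$ be the part of $D(x)$ of degree at least $k(f_x)$. Its lowest degree, written $\operatorname{ord}P_x$, is $k(f_x)$.

Consider the part of $\zeta^{-a\cdot x}D(x)$ of degree at least $-M|a|$. Its coefficients are in $\mathbb N$, and its degree is at most $a_0$ because immediate killing is allowed. Such polynomials form a well-ordered set. By translation of paths, this polynomial is a nonincreasing function of the code of $x$. It therefore takes finitely many values, since an infinite strictly increasing sequence of values would contradict Dickson's lemma. Hence its truncations $\zeta^{-a\cdot x}P_x$ also form a finite set.

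Let $\mathcal P$ be the set of all $\zeta^jP_x$, over all $j\in\mathbb Z$, $x$ and $n$. It has finitely many orbits under multiplication by powers of $\zeta$, say $m$. So there is an increasing bijection $\operatorname{rk}:\mathcal P\to\mathbb Z$, and $\operatorname{rk}(\zeta P)=\operatorname{rk}P+m$. Thus
$$\operatorname{rk}P=m\operatorname{ord}P+O(1),\qquad\operatorname{rk}P_x=m\,a\cdot x+O(1).\tag{7}$$

Define
$$\varphi_k(x)=\sum_{P\in\mathcal P:\ \operatorname{ord}P=k,\ P\le D(x)}\delta^{\operatorname{rk}P},\qquad\text{so that}\quad0\le\varphi_k\le e^{C\sigma}\delta^{mk}.$$
Write $\Delta_f$ for the increment along an edge $f$ from $x$ to $x'$. We have three facts.

(a) If $k(f)<k$, then $\Delta_f\varphi_k=0$. Indeed, the edge and its return path give $|D(x')-D(x)|\le|\mathcal R|\zeta^{k(f)}$, and this bound is immediate for a killing edge. So $D(x)$ and $D(x')$ agree in degrees at least $k$, which alone determine $\varphi_k$.

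(b) Always $\Delta_f\varphi_k\le2\delta\cdot\delta^{\operatorname{rk}P_x}$, since every added term has $P>D(x)\ge P_x$.

(c) If $f=f_x$ and $k=k(f)$, then $\Delta_f\varphi_k\le-\delta^{\operatorname{rk}P_x}$, since $D(x')=D(x)-\zeta^k<P_x\le D(x)$.

**Step 2: $\gamma_x$ is a minimax path for the whole cone.** For $w'\in\mathcal C$, let $H_{w'}(x)$ be the minimum of $\max_{f\in\gamma}w'\cdot u_f$ over undirected paths $\gamma$ from $x$ to $*$. We claim that
$$w'\cdot u_{f_x}\le H_{w'}(x).\tag{8}$$

Suppose two vertices of $\gamma_x$ lie in one component of the graph of edges of level less than $k$. Then all edges of $\gamma_x$ between them have level less than $k$. Otherwise return paths would give a cheaper directed route from the first vertex to the second, or to $*$ if the component contains $*$.

Hence the level-$k$ edges of $\gamma_x$ form a forest after these components are contracted. Kruskal's algorithm, preferring edges of $\gamma_x$ among ties, therefore extends $\gamma_x$ to a minimum spanning tree $\mathcal T'$ for the weights $a\cdot u_f$.

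By (T1), $\mathcal T_n$ is a minimum spanning tree for the weights $w'\cdot u_f$, for every $w'\in\mathcal C$. The weight of $\mathcal T'$ minus that of $\mathcal T_n$ is thus linear in $w'$, nonnegative on $\mathcal C$, and zero at $a$. By $(\dagger)$, $\mathcal T'$ is minimum for every $w'\in\mathcal C$. Paths in a minimum spanning tree minimize the largest weight, which proves (8).

**Step 3: transfer to the slope $w$.** Put $\Psi=H_{\theta'}$, with $\Psi(*)=-\infty$. The killing edge bounds $\Psi(x)$ above and the first edge of any path bounds it below, so $|\Psi(x)-\theta'\cdot x|\le M|\theta'|$. For each $\approx$-class $h$, put
$$\psi_h(x)=e^{-\max\{\Psi(x),\,\theta'\cdot h\}}\varphi_{a\cdot h}(x),\qquad G(x)=e^{-\Psi(x)}\delta^{\operatorname{rk}P_x}.$$
The first factor of $\psi_h$ is constant along edges with $u_f\preceq h$. If $u_f\prec h$, then $k(f)<a\cdot h$ by $(\dagger)$, so $\Delta_f\psi_h=0$ by (a).

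Let $\mathcal T^h$ consist of the tree edges of class $h$, together with the edges lying between two of them on a tree path to $*$. Along a path towards $*$, the edges that are preceded in the tree by a class-$h$ edge form a final segment. Those followed by one form an initial segment. Counting an edge as preceding and following itself, we see that $\mathcal T^h$ meets every such path in a subpath.

Let $\chi_h$ vanish at $*$, have the increments of $\psi_h$ on $\mathcal T^h$, and have increment zero on the other tree edges. Define the finite sum
$$W=\sum_he^{(w+\theta)\cdot h}\chi_h .$$

Fix any edge $f$ from $x$ to $x'$, and let $\Pi$ be the tree path joining its ends. All stocks on $\Pi$ are $\preceq u_f$. For a vertex $z$ of $\Pi$ and $h\preceq u_f$, it follows that
$$\Psi(x)\le\max\{\Psi(z),\theta'\cdot u_f\}\le\max\{\Psi(z),\theta'\cdot h\}+\theta'\cdot(u_f-h).$$
With (7) and $\theta=\theta'+m\sigma a$, this gives
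$$0\le\psi_h(z)\le e^{C\sigma}G(x)\,e^{\theta\cdot(u_f-h)}.\tag{9}$$
We distinguish three kinds of classes.

*Case $h\not\preceq u_f$.* By (T2), every stock on $\Pi\cap\mathcal T^h$ is comparable with $h$. It cannot be $\succeq h$, so it is $\prec h$. Hence $\Delta_f\chi_h=0$.

*Case $h\approx u_f$.* Every edge of $\Pi$ has class $h$ or stock $\prec h$. Hence $\Delta_f\chi_h=\Delta_f\psi_h$. Call this number $J_f$. By (9) and (b),
$$-e^{C\sigma}G(x)\le J_f\le2\delta G(x).$$
By (c), and (8) with $w'=\theta'$, we also have $J_{f_x}\le-G(x)$.

*Case $h\prec u_f$.* The path $\Pi$ consists of two paths running towards $*$, and on each the increments of $\chi_h$ telescope. Hence $|\Delta_f\chi_h|\le2\max_\Pi\psi_h$.

Together with (9), these cases give
$$\big|e^{-(w+\theta)\cdot u_f}\Delta_fW-J_f\big|\le2e^{C\sigma}G(x)\sum_{v\succ0}e^{-w\cdot v},\tag{10}$$
where $v$ ranges over $\approx$-classes.

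To bound the sum, choose integer points $a_i\in\mathcal C$ forming a basis of its span. For large $C$ we have $Ca-a_i\in\mathcal C$. A class $v\succ0$ has $a\cdot v=s\ge1$, and it is determined by the integers $a_i\cdot v\in[0,Cs]$. By (6), the sum is at most $\sum_{s\ge1}(Cs+1)^{d+1}e^{-m'\sigma s}$. Choose $m'$ so that the right side of (10) is at most $\delta G(x)$.

**Step 4: conclusion.** Set $g(x)=\frac12e^{(w+\theta)\cdot x}G(x)$. Property 1 follows from (7) and the bound on $\Psi$. Step 3 gives
$$-e^{CR}g(x)\le I_f\le6\delta g(x)\le e^{-3MR}g(x),\qquad I_{f_x}\le-g(x).$$
Following the edges $f_x$ strictly decreases $W$ and so ends at $*$. Hence $W\ge0$.

Suppose $b_w(x)<w_0$. For large $n$, a path witnessing this, followed by a killing edge, gives $H_w(x)<w\cdot x+w_0$. By (8), $f_x$ is then not the killing edge.

Finally, properties 1 and 2, the latter for the killing edge, bound $|\log g(x)|$ and $W(x)$ uniformly in $n$. Along a diagonal subsequence $n\to\infty$, the functions $W$ and $g$ converge and each $f_x$ is eventually constant. The limit has the required properties on $\mathcal G$. ∎

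## 3. The convex function

**Lemma 8.** Let $N\ge2$, $r\ge1$ and $j\ge0$, and let $(w,\theta)$ be $(2N^4,r)$-separated in $\mathbb R^j$. There is a sequence of *choices* $(s_i,\beta_i,r_i,[L_i,U_i])$, $i\in\mathbb Z$, with these properties.

1. The pair $((w,s_i),(\theta,\beta_i))$ is $(N,r_i)$-separated. Also $r\le r_i\le2Nr$ and $|\beta_i|\le N(|\theta|+r)$.
2. $U_i=L_{i+1}\ge L_i+\frac12$, and every point of $[L_i,U_i]$ is within $r_i$ of $s_i+\beta_i$.
3. $\frac12\le s_{i+1}-s_i\le Nr$.
4. If $j\ge1$, one choice, the *repetition*, has $(s_i,\beta_i)=(w_j,\theta_j)$. Its interval contains every point within $r$ of $w_j+\theta_j$.

*Proof.* Call the planar points $-(w\cdot v,\theta\cdot v)/k$ *special*, where $v\in\mathbb Z^j$, $k\ge1$ is an integer and $|v|+k\le N$. They include $(0,0)$ and, if $j\ge1$, $(w_j,\theta_j)$. The difference of two special points has the form $(w\cdot v,\theta\cdot v)/k$ with $|v|\le2N^2$ and $k\le N^2$. So they can be listed with successive differences satisfying $\Delta s\ge\Delta\beta\ge2N^2r$.

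Between successive special points $Q,Q'$, take the segment from $Q+(Nr,Nr)$ to $Q'-(Nr,Nr)$. Its slope is in $[0,1]$ and its width is at least $1$. Place *ordinary* points on it, including its ends, with equal horizontal spacing in $[\frac12,1]$. After the last special point $Q$, use the ordinary points $Q+(Nr+k,Nr)$, $k\in\mathbb N$. Proceed symmetrically before the first special point.

List all these points as $(s_i,\beta_i)$, and call $s_i+\beta_i$ the *centre*. A special point has $r_i=2Nr$, and its interval has half-width $2Nr-1$ about its centre. An ordinary point has $r_i=r$. Between consecutive ordinary points, cut at the midpoint of their centres.

Everything except separation is now immediate. For test vectors $(v,0)$, separation is inherited. For $(v,k)$ with $k\ge1$, the two scalar products are $k$ times the difference between $(s_i,\beta_i)$ and a special point. This difference is zero or, up to sign, satisfies $\Delta s\ge\Delta\beta\ge Nr_i$. ∎

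Take $N$ from Proposition 5, and put $N_{d+1}=5N$ and $N_{j-1}=2N_j^4$. Start from the empty pair with $r=1$, and apply Lemma 8 successively with $N_1,\dots,N_d$. At each step $j\ge2$, allow only the repetition and the choices before it.

An outcome consists of vectors $w,\theta\in\mathbb R^d$, intervals $[L_j,U_j]$ for $1\le j\le d$, and a last radius $r$. It satisfies $w_1\ge\dots\ge w_d$. If $w_j=w_{j-1}$, then $\theta_j=\theta_{j-1}$ and $[L_j,U_j]\supset[L_{j-1},U_{j-1}]$.

A *label* $\alpha$ is such an outcome with its coordinates permuted in any way. The quantities $r$, $|\theta|$ and $|L_j-w_j|$ are bounded over all labels. Boundedly many labels have $w$ in any unit cube.

Let $K$ be large. Until $K$ is fixed in Section 4, constants $C,c>0$ depend only on the network and $\rho$, and not on $K$ or $V$. For $x\in[0,\infty)^d$ define $\xi$, $p$ and affine functions $\ell_\alpha$ by
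$$\xi_j=x_j+e^K=Ve^{Kp_j},\qquad\ell_\alpha(x)=\sum_{j=1}^d\big(Kw_j\xi_j-Ve^{KL_j}\big),$$
and put
$$\Phi=\max_\alpha\ell_\alpha .$$
As $|w|\to\infty$, $\ell_\alpha\to-\infty$ locally uniformly. So $\Phi$ is convex and is locally a finite maximum.

Say that $\alpha$ *fits* at $x$ if $|p_j-w_j-\theta_j|\le r+2$ for all $j$.

**Lemma 9.** Let $K$ be large. If $\alpha$ does not fit at $x$, some label $\alpha'$ has
$$|w'-w|\ge\tfrac12,\qquad\ell_{\alpha'}(x)-\ell_\alpha(x)\ge e^K|w'-w|.$$

*Proof.* By symmetry, assume $\alpha$ is unpermuted. Permuting coordinates of $x$ within a block of equal $w_j$ changes neither $\ell_\alpha(x)$ nor the fit. So we may assume that $p$ is nonincreasing within each block.

Suppose $p_k>p_j+1$ for some $j<k$. Then $w_j-w_k\ge\frac12$. Swapping these two coordinates of $\alpha$ gains $K(w_j-w_k)(\xi_k-\xi_j)$, which suffices because $\xi_k-\xi_j\ge e^K$.

We may therefore assume $p_k\le p_j+1$ whenever $j<k$. Since $\alpha$ does not fit, one of the following cases holds.

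*Some $p_j<L_j-2$.* Keep the first $j-1$ choices, take the preceding choice at step $j$, and use repetitions afterwards. Put $Z=Ve^{KL_j}$. For $k\ge j$ we have
$$\xi_k\le e^{-K}Z,\qquad L'_k\le L_j-\tfrac12,\qquad w'_k-w_k\ge-C.$$
The gain is therefore at least
$$K\sum_{k\ge j}|w'_k-w_k|\xi_k+Z\big(1-2CKde^{-K}-de^{-K/2}\big)\ge e^K|w'-w|.$$

*Some $p_j>U_j+1$.* Take the least such $j$. Step $j$ is not a repetition, since otherwise $p_{j-1}\ge p_j>U_{j-1}+1$. Keep the first $j-1$ choices, take the following choice at step $j$, and use repetitions afterwards. For $k\ge j$ we have $w'_k-w_k\ge\frac12$ and $L'_k\le U_j$. The gain is at least
$$K\sum_{k\ge j}(w'_k-w_k)\xi_k-de^{-K}\xi_j\ge e^K|w'-w|.\qquad∎$$

Put $A=e^K/2$, and call $\alpha$ *active* at $x$ if $\ell_\alpha(x)>\Phi(x)-A$. By Lemma 9, active labels fit, so there are boundedly many of them. Starting from any label, Lemma 9 leads to a fitting label in finitely many steps. Summing the gains gives
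$$\Phi(x)-\ell_\alpha(x)\ge e^K(|w-p|-C)\quad\text{for every }\alpha,\tag{11}$$
and consequently
$$\Phi(x)-\ell_\alpha(x)\ge ce^K(1+|w-p|)\quad\text{for inactive }\alpha.\tag{12}$$

Maximizing labels fit. So on the segment from $x\in\mathbb N^d$ to $x+\mathbf e_j$, the slope of $\Phi$ is
$$Kp_j+O(K)=\log\frac{x_j+1}{V}+O(K)=\log\frac{\mu(x)}{\mu(x+\mathbf e_j)}+O(K).$$
Once $K$ is fixed, summing along a shortest lattice path proves (3).

## 4. Proofs of Theorem 1 and Corollary 2

Divide all rates by $V\kappa_{\min}$, which does not affect the assertions. A reaction edge $f$ from $x$ then has rate
$$\lambda_f=\kappa_f\,\mu(u_f)/\mu(x),\qquad1\le\kappa_f\le\rho.\tag{13}$$
Let $\mathcal L$ be the generator and $q(x)$ the total rate. Define
$$b(x)=\max\{b_{Kw}(x):\alpha\text{ active at }x\}.$$

**Proposition 10.** For every sufficiently large $K$ there is $C_0\ge1$ with the following property. For all $V,T>0$ there is a function $F$ on $\mathbb N^d$ such that
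$$0\le F\le C_0Te^\Phi,\qquad\mathcal LF\le F/T-e^\Phi,\tag{14}$$
$$\mathcal LF(x)\le-e^{\Phi(x)}\quad\text{whenever }b(x)<\log T-C_0.\tag{15}$$

*Proof.* Give every killing edge the rate $\lambda_f=1/T$. Put $p_0=K^{-1}\log T$ and $\tilde p=(p_0,p)$.

Apply Lemma 8 with $N_{d+1}$ to each label, giving the new coordinate the index $0$. Take a choice whose interval contains $p_0$. We obtain $(\tilde w,\tilde\theta)$ and $\tilde r\ge r$, with $|\tilde\theta|,\tilde r\le C$. The pair $(K\tilde w,K\tilde\theta)$ is $(N,R)$-separated for $R=5K\tilde r$.

Let $W_\alpha,g_\alpha$ be the functions given by Proposition 5 for this pair, multiplied by $e^{\ell_\alpha(0)}$. Then $|\log g_\alpha-\ell_\alpha|\le CK$.

Each factor $x_j-i$ of the nonzero product $x!/(x-y)!$ lies between $\xi_j/(1+M+e^K)$ and $\xi_j$. So for large $K$, every edge $f$ from $x$ satisfies
$$\big|\log\lambda_f-K(\tilde w+\tilde\theta)\cdot(x-u_f)\big|\le MK\big(2+\|\tilde p-\tilde w-\tilde\theta\|_\infty\big).$$
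If $\alpha$ is active at $x$, the right side is at most $MK(\tilde r+4)\le MR$. Summing over the edges from $x$ then gives, for a constant $C'$,
$$\sum_f\lambda_f\Delta_fW_\alpha\le\big(-e^{-MR}+(|\mathcal R|+1)e^{-2MR}\big)g_\alpha(x)\le-e^{\ell_\alpha(x)-C'K}.$$
The sum equals $\mathcal LW_\alpha(x)-W_\alpha(x)/T$. If $b(x)<K\tilde w_0$, then $f_x$ is a reaction edge, so the same bound holds for $\mathcal LW_\alpha(x)$. Note that $K\tilde w_0\ge\log T-CK$.

For every label, property 2 gives
$$\sum_f\lambda_f|\Delta_fW_\alpha|\le e^{\ell_\alpha(x)+CK(1+|w-p|)}.$$
By (12), the sum of these bounds over the inactive labels is at most $Ce^{\Phi(x)-ce^K/2}$. For large $K$ this is less than $\frac12e^{\Phi(x)-C'K}$, which is half the decrease supplied by a maximizing label.

The sum over all labels is at most $e^{\Phi(x)+CK}$. Its killing terms give $\sum_\alpha W_\alpha\le Te^{\Phi+CK}$. Thus $F=2e^{C'K}\sum_\alpha W_\alpha$ has the required properties. ∎

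Fix such a $K$, depending only on the network and $\rho$.

**Proof of Theorem 1.** Let $\tau_n$ be the exit time from $\{|x|\le n\}$. Dynkin's formula for $e^{-t/T}F(X_t)$ and (14) give
$$\mathbb E_z\int_0^{T\wedge\tau_n}e^{\Phi(X_t)}dt\le eF(z)\le eC_0Te^{\Phi(z)}.$$
By (3), $\Phi$ is superlinear, whereas $q$ grows polynomially. So the expected number of jumps by time $T\wedge\tau_n$ is bounded in $n$. Exiting takes at least $(n-|z|)/M$ jumps, so $\mathbb P_z(\tau_n\le T)\to0$. This proves non-explosion, and (4) follows by monotone convergence.

In a transient or null recurrent class, $\mathbb P_z(X_t=x)\to0$ for every $x$. This would contradict (4), since $\Phi$ has finite sublevel sets in $\mathbb N^d$. So every class is positive recurrent.

Fatou's lemma now gives $\pi_\Gamma(e^\Phi)\le Ce^{\Phi(z)}$ for every $z\in\Gamma$. With (3), this gives (5) for $x\ne z$ after enlarging $C$. For $x=z$, (5) is trivial. ∎

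**Proof of Corollary 2(a).** The upper bound is (5) with $z$ fixed.

Consider the states from which a state of smaller norm can be reached. By Dickson's lemma and translation, the paths doing so can be taken of bounded length. Iterating and using return paths, we reach each $x\in\Gamma$ from a fixed state in $O(1+|x|)$ steps. For each step $f$ from $z$ to $z'$, stationarity gives $\pi_\Gamma(z')q(z')\ge\pi_\Gamma(z)\lambda_f$. Each step thus loses at most a polynomial factor in $|x|+2$, which proves the lower bound. ∎

**Proof of Corollary 2(b).** Constants may depend on $\eta$ but not on $\varepsilon$. Since $\mu(z)\ge e^{-CV}$, (5) gives
$$\pi_\Gamma\{|x|=n\}\le e^{CV}(CV)^n/n!.$$
Hence $\pi_\Gamma\{|x|>C_*V\}\le e^{-V}$ for a suitable $C_*$.

Let $\varepsilon<\min(\eta/2,1/C_*)$, and let $x\in\Gamma$ satisfy $|x|\le C_*V$ and $x_i\le\varepsilon V$ for some $i$. Write $x-z=\sum_kn_kv_k$, where the $v_k$ are the reaction vectors and $n_k\in\mathbb N$. For $0\le s\le1-\varepsilon$, the points $z+\sum_k\lfloor sn_k\rfloor v_k$ stay within $O(1)$ of a segment whose coordinates are at least $\varepsilon\eta V$. For large $V$, every reaction is enabled near this segment. So there is $z'\in\Gamma$ within $O(1)$ of $\bar z=x+\varepsilon(z-x)$.

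With $\phi(s)=s\log s-s$, Stirling's formula and (5) give
$$\log\pi_\Gamma(x)\le C\varepsilon V+V\sum_j\big[\phi(\bar z_j/V)-\phi(x_j/V)\big]+O(\log V).$$
By convexity, every bracket is at most $C\varepsilon$. The interval $[x_i/V,\bar z_i/V]$ has length at least $\varepsilon\eta/2$ and lies in $[0,2\varepsilon/\eta]$. So the $i$th bracket is at most $\frac12\varepsilon\eta\log(2\varepsilon/\eta)$.

For small $\varepsilon$ and large $V$ we obtain $\pi_\Gamma(x)\le e^{-\varepsilon V}$. There are $O(V^d)$ such states, which completes the proof. ∎

## 5. Return times

Let $V=1$, and fix $\Gamma$ and $o$. Constants may now depend on these and on $K$, but not on states or times.

**Lemma 11.** If $\omega\in\mathbb R^d$ and $b_\omega(x)<\infty$, then $b_\omega(x)=\omega\cdot v$ for an integer vector $v$ with $|v|\le n_0$.

*Proof.* The barriers computed in $\mathcal G_n$ decrease to $b_\omega(x)$. So it suffices to treat a finite barrier $\beta$ in $\mathcal G_n$.

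Give coordinate $0$ the weight $\beta$, and order edges by $(\beta,\omega)\cdot u_f$. Among ties, put killing edges last, and break the remaining ties in a translation-invariant way.

Let $Q$ be the set of states joined to $x$ by reaction edges of weight less than $\omega\cdot x+\beta$. Then $\omega\cdot z\ge\omega\cdot x$ on $Q$. Let $z\in Q$ have the smallest killing edge, so that $\omega\cdot z=\omega\cdot x$. This edge is the largest on a cycle: go from $z$ to $x$, follow a path attaining $\beta$, and take the killing edge at its end.

Take a cycle for this edge as in Lemma 6. Its other killing edge is smaller and so starts outside $Q$. Hence some reaction edge $f$ of the cycle has exactly one end in $Q$. Its weight is both at least and at most $\omega\cdot z+\beta$. Therefore $\beta=\omega\cdot(u_f-z)$. ∎

Let $B=\{x\in\Gamma:\Phi(x)\le\Phi(o)+A\}$, a finite set. We will prove
$$\Lambda(t)\asymp\Xi(t):=\min\Big\{t,\ \inf_{x\in\Gamma\setminus B}\big(\nu(x)+te^{-b(x)}\big)\Big\}.\tag{16}$$

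If $x\in\Gamma\setminus B$ and $\alpha$ is active at $x$, then $\ell_\alpha(x)>\Phi(o)\ge\ell_\alpha(o)$. So $b(x)<\infty$. Since active labels fit, Lemma 11 gives $b(x)\le C\log(|x|+2)$. Hence $\Xi(t)\ge t^c$ for large $t$.

**Lemma 12.** For $x\in\Gamma\setminus B$ and $t\ge0$,
$$\mathbb P_x(\tau>t)\ge\tfrac12\exp\big(-Cte^{-b(x)}\big).$$

*Proof.* Let $\alpha$ be an active label attaining $b(x)$, and put $\omega=Kw$. We will choose constants $C_1$ and then $C_2$, independent of $x$ and $T$. Given these, choose $T$ so that
$$b(x)-C\le\log T\le b(x)-C_1-A,\qquad|\omega\cdot v-\log T|>C_2\ \text{ for all integer }|v|\le n_0.\tag{17}$$
This is possible for large $C$, because boundedly many intervals of bounded length are excluded.

Put $H=\Phi(x)+\log T+C_1$. Let $Y$ be the finite set of states reachable from $x$ by reaction edges with $\Phi(u_f)<H$. These edges satisfy
$$\omega\cdot(u_f-x)=\ell_\alpha(u_f)-\ell_\alpha(x)<H-\Phi(x)+A\le b(x).$$
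By the definition of the barrier, $\ell_\alpha\ge\ell_\alpha(x)>\Phi(x)-A$ on $Y$. In particular, $o\notin Y$.

Put $Z=2C_0Te^{\Phi(x)+A}$. By (3) and (13), the rate of leaving $Y$ from $z\in Y$ is at most $Ce^{\Phi(z)-H}$. Choose $C_1$ so that this is at most $e^{\Phi(z)}/Z$.

*Claim: if $z\in Y$ and $b(z)\ge\log T-C_0$, then $\Phi(z)\le\Phi(x)+A$.*

Suppose not. Let $\alpha'$ be an active label attaining $b(z)$, and put $\omega'=Kw'$. Then $\ell_{\alpha'}(z)>\Phi(x)\ge\ell_{\alpha'}(x)$. Return paths lead from $z$ to $x$ through edges with $\Phi(u_f)<H$, so
$$\log T-C_0\le b(z)\le H-\Phi(z)+A\le\log T+C_1.$$
The first two inequalities give $\Phi(z)\le\Phi(x)+C_0+C_1+A$. Hence $\Phi(z)-\ell_\alpha(z)\le C_0+C_1+2A$.

By (11) at $z$, applied to $\alpha$ and $\alpha'$, the difference $|\omega-\omega'|$ is bounded. By Lemma 11, $b(z)=\omega'\cdot v$ with $|v|\le n_0$. So $|\omega\cdot v-\log T|$ is at most a constant. Taking $C_2$ to be that constant contradicts (17) and proves the claim.

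Let $\chi=\mathbf 1_Y-F/Z$, with $F$ from Proposition 10. Then $\chi\le1$ and $\chi(x)\ge\frac12$. At $z\in Y$ with $b(z)<\log T-C_0$, (15) gives $\mathcal L\chi(z)\ge0$. At every other $z\in Y$, the claim and (14) give $\chi(z)\ge\frac12$ and $\mathcal L\chi(z)\ge-1/(2T)$.

Thus $\mathcal L\chi\ge-\chi/T$ on $\{\chi>0\}\subset Y$. Stop the submartingale $e^{t/T}\chi(X_t)$ when $X$ leaves this set. We obtain $\frac12\le e^{t/T}\mathbb P_x(\tau>t)$, and (17) completes the proof. ∎

**Proof of Theorem 3.** Write $\pi=\pi_\Gamma$. Lemma 12 and Corollary 2(a) give $\Lambda(t)\le C(\nu(x)+te^{-b(x)})$ for all $x\in\Gamma\setminus B$. Holding at a fixed state other than $o$ gives $\Lambda(t)\le Ct$ for large $t$. Hence $\Lambda\le C\Xi$.

For the converse, let $t$ be large and put
$$n=\Xi(t)/2,\qquad Q=\{x\in\Gamma:\nu(x)\le n\},\qquad T=e^{C_0+1}t/n\ge1.$$
On $Q\setminus B$ we have $te^{-b(x)}\ge n$, so (15) applies. On $B$, (14) gives $\mathcal LF\le C$.

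The function $F_B(x)=\mathbb E_x\int_0^\tau\mathbf 1_B(X_s)\,ds$ is bounded, and $\mathcal LF_B=-\mathbf 1_B$ off $o$. So for a large constant $C_3$, the function $\tilde F=1+F+C_3F_B$ satisfies $1\le\tilde F\le CTe^\Phi$ and
$$\mathcal L\tilde F\le-e^\Phi\le-c\tilde F/T\quad\text{on }Q\setminus\{o\}.$$
The stationary chain therefore stays in $Q\setminus\{o\}$ throughout $[0,t]$ with probability at most
$$e^{-ct/T}\pi(\tilde F)\le Cte^{-c'n}.$$
By stationarity and Corollary 2(a), it visits $\Gamma\setminus Q$ during $[0,t]$ with probability at most
$$\sum_{x\in\Gamma\setminus Q}\pi(x)(1+tq(x))\le Cte^{-n/2}.$$
Since $n\ge t^c/2$, the factors $Ct$ are negligible, and $\Lambda\ge c\Xi$. This proves (16). A constant change of time scale changes $\Xi$ by a bounded factor.

Now take two networks with the same linkage classes. A reaction edge of either can be replaced by a path of the other with the same stock. So they have the same classes and the same barriers $b_w$. Choose $N$ and then $K$ large enough for both. The labels, $\Phi$, $b$ and $\Xi$ then coincide, so $\Lambda\asymp\Lambda'$.

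Finally, an irreducible positive recurrent chain is exponentially ergodic if and only if its return time to a fixed state has a finite exponential moment [11]. If $E$ is the length of an excursion away from $o$, renewal theory gives
$$\mathbb P_\pi(\tau>t)=\pi(o)q(o)\int_t^\infty\mathbb P(E>s)\,ds.$$
So exponential ergodicity is equivalent to $\Lambda(t)\asymp t$. ∎

**Proof of Corollary 4.** Finite classes are exponentially ergodic, and a fixed volume can be absorbed in the coefficients. Every active slope $\omega=Kw$ at $x$ satisfies $\omega_j=\log(x_j+1)+O(1)$.

(a) Let $|x|$ be large and let $x_j$ be its largest coordinate, so that $\omega_j>0$. Follow a path of complexes from $kS_j$ to $k'S_j$, where $k>k'$, with stock $x-k\mathbf e_j$. This gives $b(x)\le0$. So $b$ is bounded above on $\Gamma\setminus B$, and $\Xi(t)\asymp t$.

(b) The only class is $\mathbb N^2$. If $|x|$ is large and $x_2\ge1$, then one of the reactions $2S_2\to S_2$ and $S_1+S_2\to0$ shows that $b(x)\le0$.

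Let $x=(n,0)$ with $n$ large. A path lowering $\omega\cdot x$ must leave $\{(n,0),(n+1,1)\}$, and so must use the stock $(n+1,0)$ or $(n+1,1)$. The path
$$(n,0)\to(n+1,1)\to(n+1,2)\to(n,1)\to(n-1,0)$$
gives a matching upper bound, so $b(n,0)=\log n+O(1)$. By (16),
$$\Lambda(t)\asymp\min_{n\ge2}\,(n\log n+t/n)\asymp\sqrt{t\log t}.\qquad∎$$
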